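\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lay}{\mathcal L}
\newcommand{\Gr}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Laq}{\operatorname{La}_q}

\title{Short proofs for forbidden subposets in the linear lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Patk\'os and Tompkins proved that the middle layers of the linear lattice $L_n(q)$ form a largest family with no copy of $L_d(q)$ when $q\ge3$ and $n-d$ is odd. They proved the same for the diamond $D_s$ when $s\le q$, and when $s=q+1$ and $n$ is odd. We derive both results from one elementary lemma on a random maximal chain. The argument also removes the restriction $q\ge3$, and shows that for even $n$ every maximum strong $D_{q+1}$-free family lies in the three middle layers. We include a shorter verification of their counterexample to the $q$-analogue of the Bukh--Griggs--Lu conjecture.
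\end{abstract}

\section{Introduction}

Let $L_n(q)$ be the lattice of subspaces of $V=\mathbb F_q^n$. A family $\F\subseteq L_n(q)$ contains a \emph{weak copy} of a poset $P$ if there is an injection $\iota:P\to\F$ such that $x\le y$ implies $\iota(x)\subseteq\iota(y)$. The copy is \emph{strong} if the converse implication holds too. The problem is to find the largest size $\Laq(n,P)$ of a family with no weak copy of $P$, and the largest size $\Laq^*(n,P)$ of a family with no strong copy (a \emph{strong $P$-free} family). Clearly $\Laq(n,P)\le\Laq^*(n,P)$. The Boolean version goes back to Katona and Tarj\'an \cite{KT}; for subspaces see \cite{Gerbner,SS,SY,XT}. This note gives simpler proofs of the three main results of Patk\'os and Tompkins \cite{PT}.

We write $\Lay_r$ for the layer of $r$-dimensional subspaces, $N_r=|\Lay_r|=\Gr nr$ for its size, and $\Sigma_q(n,d)$ for the total size of $d$ middle layers, which is the sum of the $d$ largest $N_r$. We will use $N_r=N_{n-r}$ and
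\begin{equation}\label{ratio}
 \frac{N_{r+1}}{N_r}=\frac{q^{n-r}-1}{q^{r+1}-1},
 \qquad\text{so that}\qquad
 N_{r+1}\ge q^{n-2r-1}N_r\quad\text{if }2r<n.
\end{equation}

Bukh \cite{Bukh} and Griggs and Lu \cite{GL} conjectured that, in the Boolean lattice, a union of consecutive middle layers is always asymptotically optimal. Ellis, Ivan and Leader \cite{EIL} disproved this, and the first result of \cite{PT} does the same for subspaces. Let $P_q$ be the poset of vertices and edges of $K_{q+2}$, ordered by incidence. For large $n$, two middle layers already contain a strong copy of $P_q$, so the $q$-analogue of the conjecture predicts the value $(1+o(1))N_{\lfloor n/2\rfloor}$.

\begin{theorem}[\cite{PT}]\label{thm:counter}
Fix a prime power $q$ and put $c_q=\prod_{j\ge1}(1-q^{-j})$. As $n\to\infty$,
\[
 \frac{\Laq^*(n,P_q)}{N_{\lfloor n/2\rfloor}}\ge\frac{\Laq(n,P_q)}{N_{\lfloor n/2\rfloor}}\ge
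 \begin{cases}1+c_q/q+o(1)&\text{for even }n,\\ 1+c_q+o(1)&\text{for odd }n.\end{cases}
\]
\end{theorem}

For this theorem we use the construction of \cite{PT} and only shorten its verification. The new argument concerns the two exact results. The first was proved in \cite{PT} for $q\ge3$.

\begin{theorem}\label{thm:lattice}
Let $q$ be any prime power, and let $n>d\ge2$ with $n-d$ odd. Then
\[
 \Laq(n,L_d(q))=\Laq^*(n,L_d(q))=\Sigma_q(n,d),
\]
and the union of the $d$ middle layers is the only extremal family.
\end{theorem}

The diamond $D_s$ consists of $s$ pairwise incomparable elements together with a least and a greatest element. Sarkis, Shahriari and their students \cite{SS} studied $D_2$, and their conjecture is the case $s=2$ of the next theorem. The theorem is from \cite{PT}, where the last assertion is stated for some maximum family rather than for every one.

\begin{theorem}\label{thm:diamond}
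Let $q$ be a prime power and $n\ge1$. If $2\le s\le q$, or if $s=q+1$ and $n$ is odd, then
\[
 \Laq(n,D_s)=\Laq^*(n,D_s)=\Sigma_q(n,2).
\]
If $n=2m$, then every maximum strong $D_{q+1}$-free family is contained in $\Lay_{m-1}\cup\Lay_m\cup\Lay_{m+1}$.
\end{theorem}

In \cite{PT} these two theorems have separate proofs. Theorem~\ref{thm:diamond} is obtained by repeated compressions, each of which needs a double count to verify Hall's condition and a check that no diamond is created. Theorem~\ref{thm:lattice} is obtained by averaging over copies of $L_d(q)$ with prescribed ranks, and then estimating Gaussian coefficients through an infinite product. Here both follow from Lemma~\ref{lem:chain}, and the numerical estimates come from comparing consecutive layers.

The method is Lubell's random chain \cite{Lubell}, combined with a variant of the min-max partition of Griggs, Li and Lu \cite{GLL}. They group chains by their smallest and largest members in $\F$, and bound the average number of members of $\F$ on a chain. We group chains by where they enter the up-set of $\F$ and where they leave its down-set, and we keep the layer sizes as weights. Counting missing subspaces in Theorem~\ref{thm:lattice} follows \cite{PT}, and Lemma~\ref{lem:chain}(c) is a conditional counterpart of their averaging inequality. Inequality \eqref{step} below is the numerical condition behind their compression.

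\section{A $P_q$-free family on two layers}

Let $n\ge2$ and $m=\lfloor n/2\rfloor$, and fix a subspace $W$ of dimension $n-m-1$. The family of \cite{PT} consists of $\Lay_m$ and all complements of $W$ in $V$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The complements of $W$ are the graphs of the linear maps from one fixed complement to $W$, so there are $q^{(m+1)(n-m-1)}=q^{n-2m-1}q^{m(n-m)}$ of them. Since
\[
 N_m=q^{m(n-m)}\prod_{j=1}^m\frac{1-q^{-(n-m+j)}}{1-q^{-j}}=(c_q^{-1}+o(1))\,q^{m(n-m)},
\]
the family has the required size.

Suppose it contains a weak copy of $P_q$. The vertices are then distinct $m$-spaces $A_1,\dots,A_{q+2}$, and the edges are the sums $A_i+A_j$, which are distinct complements of $W$. In particular, $\dim(A_i\cap A_j)=m-1$ for $i\ne j$. Let $i\ge3$. As $A_1+A_i\ne A_1+A_2$, the space $A_i\cap(A_1+A_2)$ has dimension at most $m-1$. It contains both $A_i\cap A_1$ and $A_i\cap A_2$, so these coincide, and hence they equal $Z=A_1\cap A_2$.

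Thus all the hyperplanes $A_1+W,\dots,A_{q+2}+W$ contain $Z+W$, which has codimension $2$. They are distinct, because any two of them span $V$. But only $q+1$ hyperplanes contain a given subspace of codimension $2$.
\end{proof}

\section{Forbidding diamonds and subspace lattices}

A union of $d$ layers has no chain of $d+1$ elements. This gives the lower bounds in Theorems~\ref{thm:lattice} and~\ref{thm:diamond}, so it remains to study nonempty families $\F$ with no strong copy of the poset in question.

Let $C_0\subset C_1\subset\dots\subset C_n$ be a uniformly random maximal chain of $L_n(q)$. The \emph{weight} of a family on this chain is the sum of $N_r$ over those $r$ for which $C_r$ belongs to the family. Since $C_r$ is uniform in $\Lay_r$, the size of any family equals its expected weight.

Let $\F^\uparrow$ be the set of subspaces that contain a member of $\F$, and $\F^\downarrow$ the set of subspaces that are contained in a member of $\F$. Both include $\F$. The \emph{type} of the chain is the pair $(i,k)$, where
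\[
 i=\min\{r:C_r\in\F^\uparrow\},\qquad k=\max\{r:C_r\in\F^\downarrow\};
\]
we allow $i>k$. For a fixed type that occurs, put
\[
 p_r=\Pr\bigl(C_r\in\F\mid\text{the type is }(i,k)\bigr).
\]
Then $|\F|$ is a weighted average, over the types, of $\sum_rN_rp_r$. So we may treat one type at a time.

\begin{lemma}\label{lem:chain}
The following hold for every type $(i,k)$ that occurs.
\begin{enumerate}
\item[(a)] $p_r=0$ unless $i\le r\le k$.
\item[(b)] If $\F$ is strong $D_s$-free and $i<r<k$, then $p_r\le\frac{s-1}{q+1}$.
\item[(c)] If $\F$ is strong $L_d(q)$-free and $i\le j\le k-d$, then $\sum_{h=1}^{d-1}\Gr dh(1-p_{j+h})\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Let $i\le j<\ell\le k$. Whether a chain has type $(i,k)$ depends only on its members $C_r$ with $r\le i$ or $r\ge k$. Hence, if we condition on the type and on all $C_r$ with $r\le j$ or $r\ge\ell$, then $C_j\subset\dots\subset C_\ell$ is a uniformly random maximal chain of the interval $[C_j,C_\ell]\cong L_{\ell-j}(q)$. It suffices to prove (b) and (c) under this finer conditioning. Choose $A,B\in\F$ with $A\subseteq C_j$ and $C_\ell\subseteq B$.

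For (b), take $j=r-1$ and $\ell=r+1$. Then $C_r$ is uniform among $q+1$ pairwise incomparable subspaces. At most $s-1$ of them are in $\F$, since $s$ of them form a strong $D_s$ with $A$ and $B$.

For (c), take $\ell=j+d$. The sum in (c) becomes the number of subspaces strictly between $C_j$ and $C_\ell$ that are not in $\F$. It is not zero, since all the subspaces strictly between $C_j$ and $C_\ell$ form a strong $L_d(q)$ with $A$ and $B$.
\end{proof}

We begin with diamonds.

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
Let $\F$ be strong $D_s$-free, where $2\le s\le q+1$, and put $\theta=\frac{s-1}{q+1}$. We have $1-\theta\ge\frac1{q+1}>q^{-2}$, and $1-\theta\ge\frac2{q+1}>q^{-1}$ if $s\le q$. By \eqref{ratio},
\begin{equation}\label{step}
 N_r+\theta N_{r+1}<N_{r+1}
\end{equation}
whenever $n-2r-1\ge2$, and also when $n-2r-1=1$ and $s\le q$.

Suppose first that $s\le q$ or that $n$ is odd. Then \eqref{step} holds for all $r<\frac{n-1}2$. Fix a type $(i,k)$. If $k\le i$, then at most one $p_r$ is nonzero, so $\sum_rN_rp_r\le\Sigma_q(n,2)$. If $i<k$, Lemma~\ref{lem:chain} gives
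\[
 \sum_rN_rp_r\le f(i,k):=N_i+\theta\sum_{i<r<k}N_r+N_k.
\]
When $k\ge i+2$, we have $i<\frac{n-1}2$ or $k>\frac{n+1}2$. In the first case \eqref{step} says that $f(i,k)<f(i+1,k)$, and in the second case $f(i,k)<f(i,k-1)$ by symmetry. So $f$ is largest at a pair with $k=i+1$, where it equals $N_i+N_{i+1}\le\Sigma_q(n,2)$. Hence $|\F|\le\Sigma_q(n,2)$.

\smallskip
Now let $n=2m$ and $s=q+1$. Define
\[
 \G=(\Lay_{m-1}\cap\F^\uparrow)\;\cup\;\{M\in\Lay_m:M\in\F\text{ or }M\notin\F^\uparrow\cap\F^\downarrow\}\;\cup\;(\Lay_{m+1}\cap\F^\downarrow).
\]
A strong $D_s$ in $\G$ would have its bottom in $\Lay_{m-1}\cap\F^\uparrow$ and its top in $\Lay_{m+1}\cap\F^\downarrow$. Its middle elements would lie in $\F^\uparrow\cap\F^\downarrow$, and hence in $\F$. Replacing the bottom and the top by members of $\F$ would give a strong $D_s$ in $\F$. So $\G$ is strong $D_s$-free.

We compare the average weights of $\F$ and $\G$ on the chains of a fixed type $(i,k)$, the type being taken with respect to $\F$.
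\begin{itemize}
\item Suppose $i>m$ or $k<m$. Then $C_m\in\G$, whereas $\F$ meets the chain only on one side of $C_m$. So $\F$ has weight at most $\sum_{r<m}N_r$, which is less than $N_m$ by \eqref{ratio}.
\item Suppose $i\le m\le k$. Then $\F$ and $\G$ agree at $C_m$. Below $C_m$, the family $\F$ contributes nothing if $i=m$. If $i<m$, then $C_{m-1}\in\G$, while Lemma~\ref{lem:chain} and repeated use of \eqref{step} give
\[
 \sum_{r<m}N_rp_r\le N_i+\theta\sum_{i<r<m}N_r\le N_{m-1},
\]
the last inequality being strict if $i\le m-2$. The part above $C_m$ is symmetric.
\end{itemize}
Thus $\G$ has at least the average weight of $\F$ for every type, and strictly more if $i\le m-2$ or $k\ge m+2$. A chain through a member of $\F$ outside the three middle layers has such a type. If $\F$ has such a member, then $|\G|>|\F|$, so $\F$ is not maximum.
\end{proof}

For Theorem~\ref{thm:lattice}, write $n=2a+d-1$ and $b=n-a=a+d-1$. The middle layers are $\Lay_a,\dots,\Lay_b$. There are $S=\sum_{r<a}N_r$ subspaces below them and equally many above them.

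\begin{lemma}\label{lem:cost}
For $1\le h\le d$, define $w_h$ by $N_{a-1+h}=w_hS\Gr dh$. Then $w_1>q-1$, and $w_{h+1}>(q-q^{-h})w_h>w_h$ for $h<d$.
\end{lemma}

\begin{proof}
By \eqref{ratio}, $N_{r+1}\ge q^dN_r$ for $r<a$. Summing a geometric series gives $N_a>(q^d-1)S$, which says that $w_1>q-1$. Also
\[
 \frac{w_{h+1}}{w_h}=\frac{q^{a+d-h}-1}{q^{a+h}-1}\cdot\frac{q^{h+1}-1}{q^{d-h}-1}
 >\frac{q^{a+d-h}-q^a}{q^{a+h}}\cdot\frac{q^{h+1}-1}{q^{d-h}-1}=q-q^{-h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $\F$ be strong $L_d(q)$-free. Fix a type $(i,k)$, and put $y_r=1-p_r$ and $\Lambda=\sum_rN_ry_r$. The number of subspaces missing from $\F$ is a weighted average of $\Lambda$ over the types. If $i\ge a$ and $k\le b$, then $\Lambda\ge2S$ by Lemma~\ref{lem:chain}(a). We show that $\Lambda>2S$ for every other type. This gives $|\F|\le|L_n(q)|-2S=\Sigma_q(n,d)$. It also gives uniqueness, since a chain through a member of $\F$ outside the middle layers has $i<a$ or $k>b$.

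By the symmetry $r\mapsto n-r$, we may assume that $i<a$. If $k<b$, then $y_b=1$, so
\[
 \Lambda\ge N_b=N_a>(q^d-1)S>2S.
\]
If $k\ge b$, then Lemma~\ref{lem:cost} and Lemma~\ref{lem:chain}(c) with $j=a-1$ give
\begin{equation}\label{window}
 \Lambda\ge\sum_{h=1}^{d-1}N_{a-1+h}\,y_{a-1+h}>(q-1)S\sum_{h=1}^{d-1}\Gr dh\,y_{a-1+h}\ge(q-1)S.
\end{equation}
This completes the proof for $q\ge3$, the range treated in \cite{PT}.

\smallskip
\noindent\emph{The additional case $q=2$.}
If $k=b$, the layers above $\Lay_b$ contribute a further $S$ to $\Lambda$ beyond the sum in \eqref{window}, and we are done. If $k>b$, we add the inequalities of Lemma~\ref{lem:chain}(c) for $j=a-1$ and $j=a$:
\[
 \Gr d1(y_a+y_b)+\sum_{h=2}^{d-1}\left(\Gr dh+\Gr d{h-1}\right)y_{a-1+h}\ge2.
\]
We know that $N_a=N_b>S\Gr d1$. So $\Lambda>2S$ follows once we check that
\[
 N_{a-1+h}>S\left(\Gr dh+\Gr d{h-1}\right)\qquad(2\le h\le d-1).
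\]
Both sides are unchanged by $h\mapsto d+1-h$, so assume $h\le\frac{d+1}2$. Then $\Gr d{h-1}\le\Gr dh$. For $h\ge3$ it is therefore enough that $w_h>\frac32\cdot\frac74>2$, which holds by Lemma~\ref{lem:cost}. For $h=2$ we have $d\ge3$, and \eqref{ratio} gives
\[
 N_{a+1}\ge2^{d-2}N_a>2^{d-2}(2^d-1)S\ge\frac{2^{d-1}+2}{3}\,(2^d-1)S=S\left(\Gr d2+\Gr d1\right).\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The parity assumption is what makes every middle layer larger than the two tails together. Patk\'os and Tompkins conjecture that $\Laq^*(n,L_d(q))=(1+o(1))\Sigma_q(n,d)$ for fixed $q$ and $d$, whatever the parity of $n-d$. The argument above does not settle this when $n-d$ is even.

\bigskip

\noindent\textbf{AI declaration}: This note and its proofs were produced by Claude, an AI system.

\end{document}
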